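\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\target}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Complexity and Tight Memory Bounds for the Qualitative Analysis of POMDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Chatterjee, Doyen and Henzinger classified almost-sure and positive winning in partially-observable Markov decision processes (POMDPs) by complexity and by memory. We sharpen both classifications.
First, the undecidable parity problems are $\Pi^0_2$-complete. For every fixed $\omega$-regular objective, each of the two problems is either in EXPTIME or $\Pi^0_2$-complete.
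Second, we determine the worst-case memory in POMDPs with $n$ states up to a polynomial factor, for pure and for randomized strategies. If finite memory suffices for a parity objective, the answer is $3^n$ for almost-sure winning and $2^n$ for positive winning, whatever the number $d$ of priorities. The previous upper bound was $2^{3dn}$.
If finite memory does not suffice, a winning strategy can still be chosen pure and computable, with $O(t)$ memory values in the first $t$ rounds. This rate is optimal.
\end{abstract}

\section{Introduction}

\noindent{\bf Partial observation.}
A \emph{partially-observable Markov decision process} (POMDP) is a finite probabilistic system whose controller sees only the class of the current state in a fixed partition. If there is just one class, the POMDP is \emph{blind}, and it is the same thing as a probabilistic automaton.

\smallskip\noindent{\bf Qualitative analysis.}
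The controller wins \emph{almost surely} if it meets its objective with probability~$1$, and \emph{positively} if it does so with nonzero probability. Every $\omega$-regular objective reduces to a parity objective. There are two basic questions: how hard it is to tell whether the controller can win, and how much a winning controller has to remember.

\smallskip\noindent{\bf Contribution.}
Let $n$ be the number of states and $d$ the number of priorities. Three earlier results form our starting point.

(a)~Chatterjee, Doyen and Henzinger~\cite{CDH}, building on~\cite{BBG}, classified the qualitative problems. Positive reachability is NLOGSPACE-complete. Almost-sure reachability, safety and B\"uchi, and positive safety and coB\"uchi, are EXPTIME-complete and need exponential memory; their examples give a lower bound of order $2^{\Theta(\sqrt{n\log n})}$. The other cases are listed as undecidable, with no bound on memory.

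(b)~Chadha, Sistla and Viswanathan~\cite{CSV} proved that positive B\"uchi and almost-sure coB\"uchi are $\Pi^0_2$-complete in the blind case.

(c)~Chatterjee, Chmel\'{\i}k and Tracol~\cite{CCT} proved that the parity problems are EXPTIME-complete under finite-memory strategies. Memory $2^{3dn}$ then suffices, which is $2^{6n}$ for B\"uchi and coB\"uchi objectives.

We improve on these results as follows.
\begin{enumerate}
\item \emph{Complexity.} Almost-sure and positive winning are in $\Pi^0_2$ for all POMDPs and all parity objectives (Theorem~\ref{thm:pi2}). The definition quantifies over infinite strategy trees and gives only $\Sigma^1_1$. Hence every undecidable case of~\cite{CDH} is $\Pi^0_2$-complete, and the classification extends to a dichotomy for all $\omega$-regular objectives (Theorem~\ref{thm:complexity}).

\item \emph{Finite memory.} We lower the bound $2^{3dn}$ to $3^n$ for almost-sure winning and to $2^n+n$ for positive winning. The corresponding problems can be decided in time $2^{O(n)}$ times a polynomial (Theorem~\ref{thm:algo}). Pure strategies cost only a further factor $O(n^3)$. We prove lower bounds $\Omega(3^n/n)$ and $\Omega(2^n/\sqrt n)$. Every exponential memory bound of~\cite{CDH} turns out to be $2^n$ up to a polynomial factor (Theorem~\ref{thm:memory}).

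\item \emph{Infinite memory.} Whenever the controller can win, it can do so with a pure strategy that uses $O(t)$ memory values in the first $t$ rounds and computes its move in round $t$ in time polynomial in $\log t$. Linear growth is necessary, even with randomization (Theorem~\ref{thm:growth}).
\end{enumerate}

\noindent{\bf Related work.}
Winning words made of blocks with summable errors appear in~\cite{BBG,CSV}, and the $\Pi^0_2$-hardness we use is that of~\cite{CSV}. With observations, a block is a tree, and all its leaves must be continued; Section~\ref{sec:upper} gives a finite interface for doing this. The averaging argument that makes a strategy pure is from~\cite{CDGH}. It does not preserve memory.

Merging memory values according to beliefs and recurrence information is the method of~\cite{CCT}. We show that the priorities of the recurrent classes need not be recorded. For pure strategies in games, Chatterjee and Doyen~\cite{CD} pair the belief with a set of pending obligations, which gives $3^n$ pairs already for reachability. We avoid these sets in POMDPs by using a random order, analysed as in Cohen's least-element lists~\cite{Cohen}. Antichains as memory for safety objectives are known~\cite{BCDHR,CFH}. So is the idea of making a subset construction count, used for instance by Ryzhikov~\cite{Ryz} to obtain shortest mortal words of length $2^n-1$.

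Recent work obtains algorithms for subclasses of POMDPs, such as revealing~\cite{BFG,ACLS} and posterior-deterministic ones~\cite{FGK}. Our upper bounds place no restriction on the POMDP.

\section{Definitions}

We write $[k]=\{1,\dots,k\}$, and $\mathcal D(A)$ for the set of discrete probability distributions on~$A$.

\smallskip\noindent{\em POMDPs.}
A POMDP $G=\langle L,\Sigma,\delta,\Obs\rangle$ has a set $L$ of $n$ states, a finite set $\Sigma$ of actions, a transition function $\delta:L\times\Sigma\to\mathcal D(L)$ with rational probabilities, and a partition $\Obs$ of $L$ into observations. The observation containing $q$ is $\obs(q)$. For $B\subseteq L$, let $\Post_\sigma(B)$ be the union of the supports of $\delta(q,\sigma)$ over $q\in B$.

\smallskip\noindent{\em Plays and strategies.}
The \emph{history} of a play $\ell_0\sigma_0\ell_1\sigma_1\dots$ in round $t$ is
\[
h_t=\obs(\ell_0)\,\sigma_0\cdots\obs(\ell_{t-1})\,\sigma_{t-1}\in(\Obs\Sigma)^t .
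\]
It does not include the current observation. Define $B\cdot h$ to be $B$ if $h$ is empty, and put $B\cdot(ho\sigma)=\Post_\sigma((B\cdot h)\cap o)$.

A \emph{strategy} is a map $\alpha:(\Obs\Sigma)^*\Obs\to\mathcal D(\Sigma)$. It is \emph{pure} if its values are point masses. A sequence $h\in(\Obs\Sigma)^*$ is \emph{consistent} with $\alpha$ if $\alpha$ gives positive probability to each action of $h$ after the preceding part of $h$. We put $\alpha_h(x)=\alpha(hx)$. The law of the play from $q$ under $\alpha$ is $\Prb_q^\alpha$. Given a prefix $\ell_0\sigma_0\dots\ell_t$, the suffix from round $t$ has law $\Prb_{\ell_t}^{\alpha_{h_t}}$.

\smallskip\noindent{\em Memory.}
A strategy with memory $M$ is given by an initial value in $M$ and a map $M\times\Obs\to\mathcal D(\Sigma\times M)$ that draws the action and the next value. For a pure strategy this map must be deterministic. Random updates are allowed in~\cite{CCT} but not in~\cite{CDH}. Our lower bounds allow them, and our upper bounds for pure strategies do not use them. Storing the current observation in the memory, as in~\cite{CCT}, costs a factor of at most $n$.

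The \emph{size} of the memory is $|M|$. If it is finite, the strategy induces a finite Markov chain on $L\times M$. The \emph{growth} $g(t)$ of the memory is the number of values reachable in at most $t$ updates. In a blind POMDP, the memory and the actions evolve independently of the state.

\smallskip\noindent{\em Objectives and winning.}
For a target $\target\subseteq L$, the \emph{reachability}, \emph{safety}, \emph{B\"uchi} and \emph{coB\"uchi} objectives ask that $\ell_t\in\target$ for some $t$, for all $t$, for infinitely many $t$, and for all but finitely many $t$, respectively. For $p:L\to\mathbb N$, the \emph{parity} objective asks that $\liminf_t p(\ell_t)$ be even. B\"uchi and coB\"uchi objectives are the cases of priorities $\{0,1\}$ and $\{1,2\}$.

A strategy $\alpha$ is \emph{almost-sure winning} for an objective $\phi$ from $\ell$ if $\Prb^\alpha_\ell(\phi)=1$, and \emph{positive winning} if $\Prb^\alpha_\ell(\phi)>0$. Let $\val(\ell)=\sup_\alpha\Prb_\ell^\alpha(\phi)$. Parity and safety objectives have the following property.
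\begin{quote}
$(*)$ If $\alpha$ wins almost surely from every state of $B$, and $h$ is consistent with $\alpha$, then $\alpha_h$ wins almost surely from every state of $B\cdot h$.
\end{quote}
Indeed, each state of $B\cdot h$ ends a prefix that starts in $B$, has history $h$, and has positive probability.

A problem is in $\Pi^0_2$ if it has the form $\forall k\,\exists y\,R(x,k,y)$ with $R$ decidable. Completeness refers to computable many-one reductions.

\section{Upper Bounds for POMDPs with Parity Objectives}\label{sec:upper}

We treat arbitrary strategies first and finite-memory strategies afterwards. The following variant of a standard example (cf.~\cite{BBG}) shows that the two cases differ.

\begin{example}\label{ex}
Take a blind POMDP with states $x,y,z$ and actions $a,b$. Action $a$ sends $x$ uniformly to $\{x,y\}$ and fixes $y$ and $z$. Action $b$ sends $y$ to $x$, sends $x$ to $z$, and sends $z$ uniformly to $\{x,z\}$. The play starts in $z$, and the objective is coB\"uchi with target $\{x,y\}$.

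The word $baba^2ba^3\cdots$ wins almost surely. After the block $a^i$ the state is $x$ with probability at most $2^{-i}$. So almost surely $z$ is entered finitely often, and each stay in $z$ ends.

Suppose that a finite-memory strategy wins almost surely, and take a reachable recurrent class $C$. It avoids $z$. If $b$ is never played in $C$, the play can remain in $z$ until the memory takes a value occurring in $C$, and then it stays in $z$ forever. If $b$ is played in $C$, it leads to $x$, where the play can remain until the next $b$ takes it to $z$. Both cases are contradictory.

Now make $z$ absorbing, start in $x$, and take the B\"uchi target $\{x\}$. The word $aba^2b\cdots$ wins with probability $\prod_{i\ge1}(1-2^{-i})>0$. Under a finite-memory strategy no pair $(x,m)$ is recurrent: the play can reach $z$ if $b$ can still be played, and otherwise it can move to $y$ for good. So finite memory does not win positively. \qed
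\end{example}

Along these winning words, some risk of moving to $z$ always remains. Our finite description of a strategy therefore records what it guarantees approximately.

\smallskip\noindent{\bf Types.}
Fix $G$ and $p$. For an even priority $c$, let $\Phi_c$ be the set of plays in which all priorities are at least $c$ and $c$ occurs infinitely often. The set $\Phi_c$ is closed under taking suffixes, and a play is winning iff it has a suffix in some $\Phi_c$.

A \emph{claim} is a pair $(q,c)$ of a state and an even priority. A \emph{type} is a pair $(B,X)$, where $B\subseteq L$ and $X$ is a set of claims. A state $q$ is \emph{claimed} in this type if $(q,c)\in X$ for some $c$. A strategy $\alpha$ \emph{$\eps$-realizes} $(B,X)$ if
\begin{itemize}
\item $\alpha$ wins almost surely from every state of $B$, and
\item $\Prb_q^\alpha(\Phi_c)\ge1-\eps$ for every $(q,c)\in X$.
\end{itemize}
A type is \emph{good} if it is $\eps$-realizable for every $\eps>0$. Let $\Good$ be the set of good types. There are finitely many types, so we can fix $\eta>0$ such that \emph{every $\eta$-realizable type is good}. We never need to compute $\eta$. Put
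\[
X^\alpha(h)=\{(q,c)\mid \Prb_q^{\alpha_h}(\Phi_c)\ge1-\eta\}.
\]

\begin{lemma}\label{lem:levy}
Under $\Prb_q^\alpha$, almost every play with a suffix in $\Phi_c$ satisfies $(\ell_t,c)\in X^\alpha(h_t)$ for all large $t$.
\end{lemma}

\begin{proof}
Let $E_s$ be the event that the suffix from round $s$ lies in $\Phi_c$, and let $\mathcal F_t$ be the $\sigma$-algebra generated by $\ell_0\sigma_0\dots\ell_t$. For $t\ge s$ we have $E_s\subseteq E_t$, so
\[
\Prb_{\ell_t}^{\alpha_{h_t}}(\Phi_c)=\Prb_q^\alpha(E_t\mid\mathcal F_t)\ge\Prb_q^\alpha(E_s\mid\mathcal F_t).
\]
By L\'evy's zero-one law, the right-hand side tends to $1$ almost surely on $E_s$. Take the union over $s$. \qed
\end{proof}

\noindent{\bf Plans.}
Let $W$ be a set of types. A \emph{plan from $(B,X)$ into $W$} consists of a horizon $T\ge1$, a pure strategy $\beta$ for the first $T$ rounds, and a label $\lambda(h)=(B_h,X_h)\in W$ for each $h\in(\Obs\Sigma)^T$ consistent with $\beta$. We require $B\cdot h\subseteq B_h$. The \emph{error} of the plan is
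\begin{multline}\label{eq:err}
\sum_{q\in B}\Prb_q^\beta\bigl(\ell_T\text{ is not claimed in }\lambda(h_T)\bigr)\\
+\sum_{(q,c)\in X}\Prb_q^\beta\Bigl(\min_{t<T}p(\ell_t)\ne c\ \text{ or }\ (\ell_T,c)\notin X_{h_T}\Bigr).
\end{multline}
A plan is a finite object, and its error is a computable rational number. We call $W$ \emph{closed} if every type in $W$ has plans into $W$ of arbitrarily small error.

\begin{lemma}\label{lem:plans}
Let $(B,X)$ be good and $\eps>0$. For every sufficiently large $T$ there is a plan from $(B,X)$ into $\Good$ with horizon $T$ and error at most $\eps$. In particular, $\Good$ is closed.
\end{lemma}

\begin{proof}
Let $\alpha$ $\eps'$-realize $(B,X)$, where $\eps'=\eps/(|X|+1)$. For $h$ consistent with $\alpha$, put $\lambda(h)=(B\cdot h,X^\alpha(h))$. By $(*)$, the strategy $\alpha_h$ $\eta$-realizes this type, so the type is good.

Evaluate~\eqref{eq:err} with $\alpha$ in place of $\beta$, and let $T\to\infty$. By Lemma~\ref{lem:levy}, each term of the first sum tends to $0$. By the same lemma, almost every play in $\Phi_c$ avoids the event in the second sum for all large $T$. So each term of that sum has upper limit at most $\eps'$. The total is therefore at most $\eps$ for all large $T$.

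Fix such a $T$. For each argument of $\alpha$ in the first $T$ rounds, draw an action independently according to $\alpha$. This gives a random pure strategy $\beta$, whose consistent histories are consistent with $\alpha$. On the first $T$ rounds, the mean of $\Prb_q^\beta$ is $\Prb_q^\alpha$. Hence some $\beta$ has error at most $\eps$ with the labels $\lambda$. \qed
\end{proof}

The next lemma lets the controller postpone a plan at no risk. This will give the bound on memory growth in Section~\ref{sec:memory}.

\begin{lemma}\label{lem:wait}
For every good type $(B,X)$ and every observation $o$, there is an action $\sigma$ such that the type $(B',X')$ is good, where
\[
B'=\Post_\sigma(B\cap o),\qquad X'=\{(q',c)\mid (q,c)\in X,\ q\in o,\ \delta(q,\sigma)(q')>0\}.
\]
\end{lemma}

\begin{proof}
Let $\alpha^i$ $(1/i)$-realize $(B,X)$. Some action $\sigma$ has $\alpha^i(o)(\sigma)\ge1/|\Sigma|$ for infinitely many $i$. For such an $i$, let $\gamma=(\alpha^i)_{o\sigma}$. By $(*)$, $\gamma$ wins almost surely from $B'$. If $(q',c)\in X'$ arises from $(q,c)\in X$, then, since $\Phi_c$ is closed under suffixes,
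\[
\frac1i\ \ge\ 1-\Prb_q^{\alpha^i}(\Phi_c)\ \ge\ \frac{\delta(q,\sigma)(q')}{|\Sigma|}\,\bigl(1-\Prb_{q'}^{\gamma}(\Phi_c)\bigr).
\]
Letting $i\to\infty$ shows that $(B',X')$ is good. \qed
\end{proof}

Fix one such action for each good type and observation. In a \emph{waiting round}, the controller plays this action and replaces its current type $(B,X)$ by $(B',X')$.

\begin{lemma}\label{lem:concat}
Let $W$ be closed, let $\tau\in W$, and let $\eps_1,\eps_2,\ldots>0$ have finite sum $\eps$. Consider a pure strategy that starts with current type $\tau$ and, for $i=1,2,\dots$, plays a plan from the current type into $W$ of error at most $\eps_i$, and then takes the label reached as its current type. This strategy $\eps$-realizes $\tau$. In particular, $W\subseteq\Good$.

If $W=\Good$, the same holds when a prescribed finite number of waiting rounds is inserted before each plan.
\end{lemma}

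\begin{proof}
Let $\tau=(B,X)$. Let the $i$-th plan start in round $s_i$ from the type $(B_i,X_i)$. Say that the play \emph{holds $c$ at stage $i$} if $(\ell_{s_i},c)\in X_i$.

We first note that waiting does no harm. If $(\ell_t,c)$ is a claim of the current type in a waiting round $t$, then $p(\ell_t)\ge c$, because the type is good. Moreover, $(\ell_{t+1},c)$ is a claim of the next type. Membership of the state in the first component of the type is preserved both by waiting and by plans.

Let $D_i$ be the event that, for some $c$, the play holds $c$ at stage $i$, and either it does not hold $c$ at stage $i+1$ or $\min\{p(\ell_t)\mid s_i\le t<s_{i+1}\}\ne c$. Given the prefix up to round $s_i$, the probability of $D_i$ is at most the second sum in~\eqref{eq:err}, and hence at most $\eps_i$. If a play holds $c$ at stage $i$ and avoids all $D_j$ with $j\ge i$, its suffix from round $s_i$ lies in $\Phi_c$.

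Let $(q,c)\in X$. A play from $q$ holds $c$ at stage $1$ and sees no smaller priority before that. So it lies in $\Phi_c$ with probability at least $1-\eps$.

Let $q\in B$. A play from $q$ has $\ell_{s_i}\in B_i$ for all $i$. By the first sum in~\eqref{eq:err}, it holds some $c$ at stage $i+1$ with probability at least $1-\eps_i$. So it is winning with probability at least $1-\sum_{j\ge i}\eps_j$. As $i$ is arbitrary, the probability of winning is~$1$. \qed
\end{proof}

\begin{theorem}\label{thm:pi2}
For POMDPs with parity objectives, the almost-sure and the positive winning problems are in $\Pi^0_2$. So is the problem whether $\val(\ell)=1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:plans} and~\ref{lem:concat}, $\Good$ is the largest closed set. The state $\ell$ is almost-sure winning iff $(\{\ell\},\emptyset)$ is good, that is, iff this type lies in some closed set.

For a set $W$ of types, let $v_W$ be the supremum of $\Prb_\ell^\beta(\ell_T\text{ is claimed in }\lambda(h_T))$ over all plans from $(\emptyset,\emptyset)$ into $W$, with $\sup\emptyset=0$. If $W\subseteq\Good$, then $v_W\le\val(\ell)$: follow the plan and then $\eps$-realize the label, for arbitrarily small $\eps$.

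Conversely, take any strategy $\alpha$ and use the good labels $(\emptyset,X^\alpha(h))$. By Lemma~\ref{lem:levy}, the lower limit of the probability that $\ell_T$ is claimed is at least the probability that $\alpha$ wins. Averaging as in Lemma~\ref{lem:plans} gives $v_{\Good}\ge\val(\ell)$. So $\ell$ is positive winning iff $v_W>0$ for some closed $W$, and $\val(\ell)=1$ iff $v_W=1$ for some closed $W$.

The set $W$ is closed iff for every $k$ there exist plans into $W$, one from each type of $W$, of error at most $1/k$. This is a $\Pi^0_2$ condition. So are $v_W>0$ and $v_W=1$. Finally, $W$ ranges over a finite set computable from the input, and $\Pi^0_2$ is closed under conjunction and bounded existential quantification. \qed
\end{proof}

\noindent{\bf Finite-memory strategies.}
Here two sets of states carry all the information we need. Let $V$ be a set of pairs $(B,S)$ with $S\subseteq B\subseteq L$; there are $3^n$ such pairs. For $v=(B,S)\in V$ and $o\in\Obs$, a \emph{move} at $(v,o)$ is a pair $(\sigma,v')$, with $v'=(B',S')\in V$, such that
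\[
\Post_\sigma(B\cap o)\subseteq B'\qquad\text{and}\qquad\Post_\sigma(S\cap o)\subseteq S'.
\]
The graph $H_V$ has a vertex $(q,v)$, of priority $p(q)$, for each $v=(B,S)\in V$ and $q\in B$. This vertex is \emph{settled} if $q\in S$. There is an edge from $(q,v)$ to $(q',v')$ if some move $(\sigma,v')$ at $(v,\obs(q))$ has $\delta(q,\sigma)(q')>0$. Successors of settled vertices are settled. We call $V$ a \emph{certificate} if
\begin{enumerate}
\item[(C1)] every vertex has a successor;
\item[(C2)] every vertex can reach a settled vertex;
\item[(C3)] every settled vertex can reach a vertex whose priority is even and at most its own.
\end{enumerate}
Paths of length zero count. A certificate has a move at every $(v,o)$: this follows from (C1) if $B\cap o\ne\emptyset$, and is trivial otherwise.

\begin{lemma}\label{lem:cert}
\begin{enumerate}
\item[(a)] If $V$ is a certificate, the least priority in each bottom strongly connected component of $H_V$ is even. The strategy with memory $V$ that picks a move uniformly at random wins almost surely from every vertex.
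\item[(b)] If a strategy of memory size $N$ is almost-sure winning from $\ell$, then some certificate with at most $\min(N,3^n)$ pairs has a vertex $(\ell,v)$.
\item[(c)] If a strategy of memory size $N$ is positive winning from $\ell$, then some certificate with at most $\min(N,2^n)$ pairs has a vertex $(q,v)$ with $q$ reachable from $\ell$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A bottom component contains a settled vertex by (C2), so all its vertices are settled. Applying (C3) to a vertex of least priority shows that this priority is even. The Markov chain of the uniform strategy has graph $H_V$, so its recurrent classes are these components.

(b) In the Markov chain on $L\times M$, put
\[
\begin{aligned}
B_m&=\{q\mid\text{the play from $(q,m)$ is almost surely winning}\},\\
S_m&=\{q\in B_m\mid (q,m)\text{ is recurrent}\}.
\end{aligned}
\]
Let $v_m=(B_m,S_m)$ and $V=\{v_m\mid m\in M\}$. Both defining properties pass to successors in the chain. So if the strategy can draw $(\sigma,m')$ at $(m,o)$, then $(\sigma,v_{m'})$ is a move at $(v_m,o)$. Consequently the map $(q,m)\mapsto(q,v_m)$, defined for $q\in B_m$, sends paths of the chain to paths of $H_V$. It is onto the vertices, and $(q,v_m)$ is settled iff $(q,m)$ is recurrent.

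Every state of the chain has a successor and can reach a recurrent state. This gives (C1) and (C2). A winning recurrent state can reach a state of least priority in its class, and that priority is even. This gives (C3).

(c) The same argument applies to the pairs $(S_m,S_m)$. Some winning recurrent class is reachable from the initial state of the chain, and any of its elements gives the required vertex. \qed
\end{proof}

Conversely, a vertex $(q,v)$ as in (c) yields a positive winning strategy. Play the actions along a shortest path from $\ell$ to $q$, and then start the strategy of (a) in $v$. This adds fewer than $n$ memory values.

\begin{theorem}\label{thm:algo}
For a POMDP $G$ with a parity objective, the existence of a finite-memory almost-sure (or positive) winning strategy can be decided in time $2^{O(n)}\cdot|G|^{O(1)}$, with constants independent of the number of priorities.
\end{theorem}

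\begin{proof}
Start with all $3^n$ pairs. As long as some vertex $(q,v)$ violates (C1), (C2) or (C3), delete $v$. A vertex that satisfies these conditions still does so when $V$ is enlarged. Hence no pair of any certificate is ever deleted, and the procedure ends with the largest certificate. There are at most $3^n$ deletions, and each takes time polynomial in $3^n$ and $|G|$. By Lemma~\ref{lem:cert}, it remains to look for a vertex $(\ell,v)$, or for a vertex $(q,v)$ with $q$ reachable from~$\ell$. \qed
\end{proof}

\section{Lower Bounds for POMDPs with $\omega$-Regular Objectives}

\noindent{\bf B\"uchi and coB\"uchi objectives.}
For a probabilistic B\"uchi automaton with rational probabilities, consider the set of words accepted with positive probability. Chadha, Sistla and Viswanathan~\cite{CSV} proved that emptiness and universality of this set are both $\Sigma^0_2$-complete.

A strategy in a blind POMDP is a distribution over words, and its probability of winning is the average over these words. So it suffices to consider words. Positive winning for a B\"uchi target $\target$ is then non-emptiness, and almost-sure winning for the coB\"uchi target $L\setminus\target$ is non-universality. Both problems are therefore $\Pi^0_2$-hard for blind POMDPs.

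\smallskip\noindent{\bf Reduction to other objectives.}
Fix an $\omega$-regular language $\Lambda$ over a finite set of colours. An instance is now a POMDP with coloured states, and a play is winning if its sequence of colours is in $\Lambda$. Call $\Lambda$ \emph{deterministic} if a finite deterministic B\"uchi automaton recognizes it.

Suppose that $\Lambda$ is not deterministic. By Landweber's theorem~\cite{Lan}, a deterministic Muller automaton for $\Lambda$ has a reachable accepting cycle whose states all lie on a rejecting cycle. Let the word $w_0$ lead to a state of the accepting cycle. Let $w_+$ and $w_-$ traverse the accepting and the rejecting cycle from that state. After taking powers, $|w_+|=|w_-|$. A word $w_0u_1u_2\cdots$ with all $u_i\in\{w_+,w_-\}$ is in $\Lambda$ iff $u_i=w_-$ only finitely often.

Given a blind POMDP with coB\"uchi target $\target$, replace each state by a path, coloured $w_+$ if the state is in $\target$ and $w_-$ otherwise. The play advances along a path under every action. The original transitions lead from ends of paths to beginnings of paths. Add an initial path coloured $w_0$, and keep the POMDP blind. Only the actions at a fixed arithmetic progression of positions matter. The probability of $\Lambda$ is the probability of the coB\"uchi objective under these actions in the original POMDP.

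The next theorem collects the bounds; see also Table~\ref{tab:complexity}.

\begin{theorem}\label{thm:complexity}
For POMDPs:
\begin{enumerate}
\item[(a)] Positive winning for B\"uchi and parity objectives, and almost-sure winning for coB\"uchi and parity objectives, are $\Pi^0_2$-complete.
\item[(b)] For every $\omega$-regular $\Lambda$, almost-sure winning is in EXPTIME if $\Lambda$ is deterministic, and is $\Pi^0_2$-complete otherwise. Positive winning is in EXPTIME if the complement of $\Lambda$ is deterministic, and is $\Pi^0_2$-complete otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) combines Theorem~\ref{thm:pi2} with the hardness above.

For the upper bounds in (b), take the product with a deterministic parity automaton for $\Lambda$, keeping its state hidden, and apply Theorem~\ref{thm:pi2}. In the two special cases the automaton can be chosen B\"uchi and coB\"uchi, respectively. Almost-sure B\"uchi and positive coB\"uchi are in EXPTIME~\cite{BBG,CDH}.

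The reduction above gives hardness of almost-sure winning. Applied to the complement of $\Lambda$, it reduces positive winning for the B\"uchi target $L\setminus\target$ to positive winning for~$\Lambda$. \qed
\end{proof}

\begin{table}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Positive & Almost-sure\\
\hline
Reachability & NLOGSPACE-complete & EXPTIME-complete\\
Safety & EXPTIME-complete & EXPTIME-complete\\
B\"uchi & $\Pi^0_2$-complete & EXPTIME-complete\\
coB\"uchi & EXPTIME-complete & $\Pi^0_2$-complete\\
Parity & $\Pi^0_2$-complete & $\Pi^0_2$-complete\\
\hline
\end{tabular}
\medskip
\caption{Complexity under arbitrary strategies. The decidable entries are as in~\cite{CDH}. In the $\Pi^0_2$ entries, membership is Theorem~\ref{thm:pi2} and hardness comes from~\cite{CSV}.}\label{tab:complexity}
\end{table}

\section{Tight Memory Bounds for Strategies}\label{sec:memory}

\noindent{\bf Upper bounds for pure strategies.}
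A pure strategy has to give every possible current state a chance to make progress. Remembering which states are still waiting for their chance can cost an exponential factor. Instead, we order the pairs of a certificate and let the strategy forget this information whenever it meets a larger pair.

\begin{lemma}\label{lem:pure}
Let $V$ be a certificate with $N\ge1$ pairs. There is a pure strategy with at most $N\bigl(1+n^2(1+\ln N)\bigr)=O(n^3N)$ memory values that, for every vertex $(q,v)$, wins almost surely from $q$ when started in a value depending only on $v$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices that lie in a bottom component of $H_V$ and have the least priority in that component. Every vertex can reach $F$. By Lemma~\ref{lem:cert}(a), every path that visits $F$ infinitely often is winning.

\smallskip\noindent\emph{Step 1: trees.}
For each $v=(B,S)\in V$ we build a finite tree $D_v\subseteq\Obs^*$ with nodes labelled by $V$. The root $\epsilon$ has label $v$. If $w$ has label $u$ and $wo\in D_v$, then the edge from $w$ to $wo$ carries a move $(\sigma,u')$ at $(u,o)$, and $wo$ has label $u'$.

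Start with the root alone and process the states $q\in B$ in turn. Starting from $(q,v)$ and the root, walk simultaneously in $H_V$ and down the tree. At each step use the move that the tree prescribes for the observation of the current state, and choose any possible successor state. Since the tree is finite, the walk arrives at a vertex $(q',u)$ and a node $w$ with $w\,\obs(q')\notin D_v$. Take a shortest path from $(q',u)$ to $F$, and attach its observations and moves below $w$ as a new, possibly empty, \emph{branch}.

At the end, every $q\in B$ has a path from $(q,v)$ to $F$ that uses the moves prescribed by $D_v$. Call it the \emph{witness} of $(q,v)$. The nodes other than the root are partitioned into at most $n$ branches. A shortest path repeats no vertex, so each pair labels at most $n$ nodes of a branch. In particular, a branch has at most $nN$ nodes.

\smallskip\noindent\emph{Step 2: pruning.}
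Given a linear order on $V$, \emph{keep} a node of $D_v$ if no label on the path from the root to that node, inclusive, is larger than $v$. Choose the order uniformly at random. The first $j$ nodes of a branch carry at least $\lceil j/n\rceil$ distinct labels. So its $j$-th node is kept with probability at most $1/\lceil j/n\rceil$. The expected number of kept nodes of $D_v$ is therefore at most
\[
1+n\sum_{j=1}^{nN}\frac1{\lceil j/n\rceil}\ \le\ 1+n^2(1+\ln N).
\]
Fix an order for which the total over all $v$ is at most $N$ times this bound. Since $N\le3^n$, the total is $O(n^3N)$.

\smallskip\noindent\emph{Step 3: the strategy.}
The memory values are the pairs $(v,w)$ with $w$ a kept node of $D_v$. The initial value for $v$ is $(v,\epsilon)$. Suppose that the value is $(v,w)$, that $w$ has label $u$, and that $o$ is observed. If $wo\in D_v$, let $(\sigma,u')$ be the move on that edge. Otherwise let $(\sigma,u')$ be a fixed move at $(u,o)$. Play $\sigma$. The next value is $(v,wo)$ if $wo$ is a kept node of $D_v$, and $(u',\epsilon)$ otherwise.

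Consider the finite Markov chain on the triples $(q,v,w)$ such that $q$ and the label of $w$ form a vertex of $H_V$. This set of triples is closed under transitions, and its paths project to paths of $H_V$. From any triple the chain reaches one of the form $(q,v,\epsilon)$, because the trees are finite. From $(q,v,\epsilon)$, with positive probability, it follows the witness of $(q,v)$ until it reaches $F$ or meets the first node that was not kept. In the second case it is in a triple $(q',u',\epsilon)$ with $u'>v$.

By downward induction on $v$, the set $F$ is reachable from every triple. As the chain is finite, $F$ is almost surely visited infinitely often. \qed
\end{proof}

By Lemmas~\ref{lem:cert} and~\ref{lem:pure}, randomization saves at most a factor $O(n^3)$ of memory in each individual POMDP with a parity objective.

\smallskip\noindent{\bf Lower bounds.}
The following lemma provides the matching examples.

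\begin{lemma}\label{lem:lower}
For all $k\ge2$ and $r\ge1$ there are blind POMDPs as below. Each has $O(n^2)$ actions and a pure finite-memory almost-sure winning strategy.
\begin{enumerate}
\item[(a)] $P_k$ has $k+1$ states and a safety objective. Every positive winning strategy has at least $\binom{k}{\lfloor k/2\rfloor}$ memory values.
\item[(b)] $P'_k$ has $k+2$ states and a reachability objective. Every almost-sure winning strategy has at least $\binom{k}{\lfloor k/2\rfloor}$ memory values.
\item[(c)] $Q_r$ has $3r+2$ states and a coB\"uchi objective. Every almost-sure winning strategy has at least $(3r)!/(r!)^3$ memory values.
\end{enumerate}
\end{lemma}

\noindent{\bf A counter on subsets.}
For $1\le r<k$, the \emph{$(k,r)$-counter} has the following actions on nonempty sets $R\subseteq[k]$.
\begin{itemize}
\item For $0\le a\le j-2$ and $j\le k$, the action $(a,j)$ is \emph{allowed} on $R$ if $R$ avoids $\{a+1,\dots,j-1\}$. Its result is
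\[
R\cdot(a,j)=K_{a,j}\cup\{i\in R\mid i>j\},\qquad K_{a,j}=\{j-a-1,\dots,j-1\}.
\]
\item The action $\reset$ is allowed on $R$ if $R\subseteq[r]$. Its result is $\{k-r+1,\dots,k\}$.
\end{itemize}
An action $\sigma$ is allowed on $R$ iff it is allowed on $\{i\}$ for all $i\in R$, and then $R\cdot\sigma=\bigcup_{i\in R}\{i\}\cdot\sigma$. The \emph{weight} of $R$ is $\sum_{i\in R}2^i$. The \emph{cycle} of the counter lists all $r$-element subsets by decreasing weight, and then returns from the lightest, $[r]$, to the heaviest.

\begin{lemma}\label{lem:counter}
Every set on the cycle is mapped to the next one by an allowed action. Conversely, let $R_0,R_1,\dots$ be nonempty sets such that, for all $t$, an action $\sigma_t$ is allowed on $R_t$ and $R_{t+1}\supseteq R_t\cdot\sigma_t$. Then from some point on $R_{t+1}=R_t\cdot\sigma_t$, the sets $R_t$ follow the cycle, and $\sigma_t=\reset$ exactly when $R_t=[r]$.
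\end{lemma}

\begin{proof}
If $(a,j)$ is allowed on $R$, then $R\cap[j]\subseteq[a]\cup\{j\}$. Since $|K_{a,j}|=a+1$, we have $|R\cdot(a,j)|\ge|R|$, with equality iff $R\cap[j]=[a]\cup\{j\}$.

In the case of equality, $R\cdot(a,j)$ is the heaviest set of size $|R|$ that is lighter than $R$. To see this, let $R'$ be lighter and of the same size. The largest element $i$ on which $R$ and $R'$ differ belongs to $R$. We cannot have $i\le a$, since $R'$ would then have $i$ elements in $[i-1]$. So $i\ge j$. The heaviest choice has $i=j$ and places the remaining $a+1$ elements just below $j$.

Every $r$-element set $R\ne[r]$ has $R\cap[j]=[a]\cup\{j\}$ for some action $(a,j)$, and $\reset$ handles $[r]$. This proves the first assertion.

No allowed action decreases size. So $|R_t|$ is eventually constant, and from then on $R_{t+1}=R_t\cdot\sigma_t$. From that point every action other than $\reset$ passes to the next lighter set of the same size. Hence $\reset$ occurs infinitely often, and the constant size is $r$. The second assertion follows. \qed
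\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:lower}.}
We may assume that the strategies have finite memory. A \emph{run} of such a strategy in a blind POMDP is an infinite sequence $m_0\sigma_0m_1\sigma_1\dots$, with any first value, in which $(\sigma_t,m_{t+1})$ has positive probability at $m_t$.

\smallskip\noindent\emph{(a) Safety.}
The states of $P_k$ are $[k]$ and an absorbing state $\Bad$. The initial state is $1$ and the target is $[k]$. The actions are those of the $(k,\lfloor k/2\rfloor)$-counter. Action $\sigma$ sends $i$ uniformly to $\{i\}\cdot\sigma$ if it is allowed on $\{i\}$, and to $\Bad$ otherwise. Playing $\reset$ and then following the cycle avoids $\Bad$ forever.

A positive winning strategy has a recurrent class $C$ that avoids $\Bad$. Take a run starting from a memory value that occurs in $C$, and put $R_t=\{i\mid(i,m_t)\in C\}$. Since $C$ is closed under transitions, these sets satisfy the hypothesis of Lemma~\ref{lem:counter}. They therefore take at least $\binom k{\lfloor k/2\rfloor}$ values, and $R_t$ is determined by $m_t$.

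\smallskip\noindent\emph{(b) Reachability.}
To obtain $P'_k$, add an absorbing state as the only target. An allowed $\reset$ now leads to it with probability $1/2$, and otherwise acts as before. The same cyclic strategy wins almost surely.

Under an almost-sure winning strategy, $\Bad$ is unreachable. Take a run from the initial memory value, and apply Lemma~\ref{lem:counter} to $R_t=\{i\in[k]\mid(i,m_t)\text{ is reachable}\}$.

\smallskip\noindent\emph{(c) CoB\"uchi.}
We nest two counters. The \emph{outer} one is the $(3r,2r)$-counter, and the \emph{inner} one is the $(2r,r)$-counter. The states of $Q_r$ are $[3r]$, an initial state $\star$, and an absorbing state $\Bad$. The target is $[3r]$. There are two kinds of actions.
\begin{itemize}
\item Each outer action $(a,j)$ sends $a+1,\dots,j-1$ to $\Bad$, maps $[a]\cup\{j\}$ increasingly onto $K_{a,j}$, and fixes all $i>j$. It sends $\star$ uniformly to $\{\star\}\cup K_{a,j}$.
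\item For each inner action $\gamma$ there is an action $\reset_\gamma$. It sends all $i>2r$ to $\Bad$. It sends $i\le2r$ uniformly to the translate $r+(\{i\}\cdot\gamma)$ if $\gamma$ is allowed on $\{i\}$, and to $\star$ otherwise. It sends $\star$ uniformly to $\{\star\}\cup\{r+1,\dots,3r\}$.
\end{itemize}
We regard every $\reset_\gamma$ as the outer $\reset$. An action $\sigma$ then avoids $\Bad$ from $\{\star\}\cup R$ iff it is allowed on $R$ in the outer counter. In that case
\begin{equation}\label{eq:outer}
\Post_\sigma(\{\star\}\cup R)=\{\star\}\cup(R\cdot\sigma).
\end{equation}
Along the outer cycle, an action $(a,j)$ maps the current set increasingly onto the next one. So it preserves the rank of a state within the current set.

To win, begin with a reset and follow the outer cycle, letting the subscripts $\gamma$ of successive resets follow the inner cycle. By~\eqref{eq:outer}, $\Bad$ is never reached. Let $Y$ be the value of the inner counter just after a reset. If the state is then in $r+Y$, it is in $Y$ just before the next reset $\reset_\gamma$, and in $r+(Y\cdot\gamma)$ just after it. Such a play never returns to $\star$. From $\star$, with positive probability, the play stays in $\star$ until the next reset and then enters the appropriate set $r+Y$. Hence $\star$ occurs in no reachable recurrent class, and the strategy wins almost surely.

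Now take any almost-sure winning strategy and a reachable recurrent class $C$. The state $\Bad$ is unreachable, and $C$ avoids $\star$. Take a run starting from a memory value that occurs in $C$, and put
\[
R_t=\{i\in[3r]\mid(i,m_t)\text{ is reachable}\},\qquad Z_t=\{i\mid(i,m_t)\in C\}.
\]
Then $\emptyset\ne Z_t\subseteq R_t$. Each $(\star,m_t)$ is reachable, because $\star$ has a self-loop under every action. By~\eqref{eq:outer} and Lemma~\ref{lem:counter}, after discarding finitely many terms, the sets $R_t$ follow the outer cycle and $R_{t+1}=R_t\cdot\sigma_t$.

Let $Y_t\subseteq[2r]$ be the set of ranks in $R_t$ of the elements of $Z_t$. If $\sigma_t$ is not a reset, then $Y_{t+1}\supseteq Y_t$. If $\sigma_t=\reset_\gamma$, then $R_t=[2r]$ and $Y_t=Z_t$. In this case $\gamma$ is allowed on $Y_t$, since $C$ avoids $\star$, and $Y_{t+1}\supseteq Y_t\cdot\gamma$.

Thus the sets $Y_t$ at the times of the resets satisfy the hypothesis of Lemma~\ref{lem:counter} for the inner counter. They eventually follow the inner cycle. For late consecutive resets $t<t'$ with $\sigma_t=\reset_\gamma$, we have
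\[
Y_t\cdot\gamma\subseteq Y_{t+1}\subseteq\dots\subseteq Y_{t'}=Y_t\cdot\gamma .
\]
So $Y_t$ is constant during each turn of the outer cycle and advances one step per turn. The pair $(R_t,Y_t)$ is determined by $m_t$, and it takes $\binom{3r}{2r}\binom{2r}{r}=(3r)!/(r!)^3$ values. \qed

\medskip\noindent{\bf Bounds for infinite memory.}
It remains to treat the instances that finite memory cannot win. The plans of Section~\ref{sec:upper} may be long and slow to find. By Lemma~\ref{lem:wait}, the controller can postpone each plan until these costs are small compared with the time elapsed.

\begin{theorem}\label{thm:growth}
If a state of a POMDP is almost-sure (or positive) winning for a parity objective, then there is a pure almost-sure (or positive) winning strategy with growth $g(t)=O(t)$. Its action and memory update in round $t$ are computable in time polynomial in $\log t$. The constants depend on the POMDP.

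In the two three-state POMDPs of Example~\ref{ex}, every strategy that wins almost surely, respectively positively, has $g(t)\ge t+1$.
\end{theorem}

\begin{proof}
Treat the finite set $\Good$ and the waiting actions as constants. For $i=1,2,\dots$, a Turing machine $E$ searches for a family of plans into $\Good$, one from each good type, with a common horizon $T_i$ and errors at most $2^{-i-1}$. By Lemma~\ref{lem:plans}, exhaustive search succeeds. The machine prints the family as a table, with an entry for each starting type and each consistent history of at most $T_i$ rounds. Let $e_i$ be the step of $E$ at which this table is complete. Then $e_1<e_2<\cdots$, the table has at most $e_i$ entries, and $T_i\le e_i$.

Starting from any good type, the strategy begins its $i$-th plan, taken from the $i$-th table, in round $2^{e_i}$. It waits whenever no plan is running. Plans do not overlap, since $2^{e_i}+e_i<2^{e_{i+1}}$. By Lemma~\ref{lem:concat}, the strategy $\frac12$-realizes its initial type.

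The memory holds the round number and either the current type or the current table entry. An entry of the $i$-th table determines the round number. Hence
\[
g(t)\ \le\ |\Good|\,(t+1)+\sum_{i:\ 2^{e_i}\le t}e_i\ =\ O(t).
\]
In round $t$, simulating $E$ for $\lfloor\log_2t\rfloor$ steps shows whether a plan starts or is running, and produces its table. This gives the time bound.

For almost-sure winning from $\ell$, start from the type $(\{\ell\},\emptyset)$. For positive winning, first play a fixed plan witnessing $v_{\Good}>0$, as in the proof of Theorem~\ref{thm:pi2}, and then start from the label reached.

For the lower bound, consider the set of memory values reachable in at most $t$ updates. If it is finite and does not grow at step $t+1$, then it is closed under updates, and the strategy has finite memory. Example~\ref{ex} excludes this. \qed
\end{proof}

The theorem gives a program for each winning instance. It does not compute that program from the instance, since the program contains the set $\Good$.

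We now collect the memory bounds; see also Table~\ref{tab:memory}. The upper bounds apply whenever the controller can win. The lower bounds are worst-case bounds and hold for randomized strategies.

\begin{theorem}\label{thm:memory}
The following bounds hold for POMDPs with $n\ge3$ states.
\begin{enumerate}
\item Almost-sure safety: $\binom{n-1}{\lfloor(n-1)/2\rfloor}$ memory values are necessary, and they suffice for pure strategies. Positive safety and coB\"uchi: the same number is necessary, and $n$ more suffice for pure strategies.
\item Almost-sure reachability and B\"uchi: $\Omega(2^n/\sqrt n)$ values are necessary, $2^n$ suffice for randomized strategies, and $O(n^32^n)$ suffice for pure strategies.
\item Positive B\"uchi and parity, when finite memory suffices: $\Omega(2^n/\sqrt n)$ values are necessary, $2^n+n$ suffice for randomized strategies, and $O(n^32^n)$ suffice for pure strategies.
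\item Almost-sure coB\"uchi and parity, when finite memory suffices: $\Omega(3^n/n)$ values are necessary, $3^n$ suffice for randomized strategies, and $O(n^33^n)$ suffice for pure strategies.
\item For the problems in items 3 and 4 in general, growth $\Theta(t)$ is necessary, and it suffices for pure strategies.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds in items 1--4 follow from Lemma~\ref{lem:lower} and Stirling's formula, after padding with unreachable states where needed. Note that in $P_k$ the safety, B\"uchi and coB\"uchi objectives with target $[k]$ coincide. The upper bounds in items 3 and 4 follow from Lemma~\ref{lem:cert}, the remark after it, and Lemma~\ref{lem:pure}. Item 5 is Theorem~\ref{thm:growth}.

\smallskip\noindent\emph{Upper bounds in item 1.}
We may assume $\target\ne L$. Call $B\subseteq\target$ \emph{safe} if a single strategy is almost surely safe from all its states. By $(*)$, for every safe $B$ and every $o$ there is an action $\sigma$ such that $\Post_\sigma(B\cap o)$ is safe. So a pure strategy can maintain a maximal safe set containing the current state. The maximal safe sets form an antichain of subsets of $\target$, and $|\target|\le n-1$. Sperner's theorem gives the bound.

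By~\cite[Lemma~1 and the proof of Theorem~3]{CDH}, a positive winning state for a coB\"uchi or safety target $\target$ has a path to a state that is almost-sure winning for the safety target $\target$. In the safety case the path stays in $\target$. Playing the actions of a shortest such path adds fewer than $n$ values.

\smallskip\noindent\emph{Upper bounds in item 2.}
Reachability becomes a B\"uchi objective once the target states are made absorbing. For a B\"uchi objective, let $V$ consist of the pairs $(B,B)$ such that a single strategy wins almost surely from all states of $B$. Then $|V|\le2^n$, and all vertices are settled. Let $\alpha$ be such a strategy for $B$, and let $q\in B$. By $(*)$, every prefix of positive probability from $q$ gives a path in $H_V$ through the vertices $(\ell_t,(B\cdot h_t,B\cdot h_t))$. Some such prefix of positive length ends in the target. So $V$ is a certificate, and Lemmas~\ref{lem:cert}(a) and~\ref{lem:pure} apply. The randomized strategy obtained here is the familiar belief-based one (see~\cite{CCT}). \qed
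\end{proof}

\begin{table}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Positive & Almost-sure\\
\hline
Reachability & $1$ randomized, $\Theta(n)$ pure~\cite{CDH} & $\Theta^*(2^n)$\\
Safety & $\Theta(2^n/\sqrt n)$ & $\binom{n-1}{\lfloor(n-1)/2\rfloor}$\\
B\"uchi & $\Theta^*(2^n)$ if finite, else growth $\Theta(t)$ & $\Theta^*(2^n)$\\
coB\"uchi & $\Theta(2^n/\sqrt n)$ & $\Theta^*(3^n)$ if finite, else growth $\Theta(t)$\\
Parity & $\Theta^*(2^n)$ if finite, else growth $\Theta(t)$ & $\Theta^*(3^n)$ if finite, else growth $\Theta(t)$\\
\hline
\end{tabular}
\medskip
\caption{Worst-case memory. The notation $\Theta^*$ hides factors polynomial in $n$. Except for positive reachability, each entry holds for pure and for randomized strategies.}\label{tab:memory}
\end{table}

\end{document}
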